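\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{subspace}{Subspace Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Sb{\mathbb S}
\newcommand\Sh{\widehat{\mathbb S}}
\newcommand\G{\Gamma}
\newcommand\g{\gamma}
\newcommand\Fc{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\Oc{\mathcal O}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\tr{tr}

\title[Reduction theory with arbitrary partitions]{Reduction theory for Fuchsian groups with~arbitrary partitions}
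\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider all convergent boundary maps of a finitely generated Fuchsian group of the first kind, with no restriction on the convex fundamental polygon or on the partition of the circle. We prove that the attractor of the reduction map has finite rectangular structure if and only if every partition point has the cycle property or finite orbits, one of the equivalences proposed by Don Zagier. A partition point can violate this condition only if it lies in a set of Hausdorff dimension zero that depends on the group alone. For an arithmetic group this set contains no algebraic number, so every convergent boundary map with algebraic partition points has a finite rectangular attractor. The proof passes from a spanning forest of the Cayley graph to an interval exchange, and from there to the Subspace Theorem.
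\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\G<\mathrm{PSU}(1,1)$ is a finitely generated Fuchsian group of the first kind, with or without cusps and elliptic elements. It acts on the unit disk $\D$ and on the circle $\Sb=\partial\D$. Fix a convex fundamental polygon $\Fc$ with finitely many sides, and let $G$ be the set of its side-pairing transformations. A finite set $\A\subset\Sb$ of \emph{partition points} cuts the circle into arcs $[A,A')$. Assigning an element of $G$ to each arc gives a function $\tau:\Sb\to G$, and with it a \emph{boundary map} and a \emph{reduction map},
\[
 f(w)=\tau(w)w,\qquad F(u,w)=(\tau(w)u,\tau(w)w).
\]
The latter acts on the space $\Sb\times\Sb\setminus\Delta$ of oriented geodesics, where $\Delta$ is the diagonal. We think of $f$ as a continued fraction algorithm for $\G$, and we ask only that it be \emph{convergent} (Definition~\ref{def:conv}).

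Such maps go back to Bowen and Series~\cite{BS}, and their two-dimensional extensions to Adler and Flatto~\cite{AF}. Zagier listed several properties that a good reduction algorithm should have, and conjectured equivalences and implications between them; see the accounts in~\cite{KU17,AKU}. Two of these properties have been studied in depth. The first is that $F$ has an attractor with \emph{finite rectangular structure}, that is, one which agrees up to a null set with a finite union of rectangles. The second is the \emph{cycle property}: the two one-sided orbits of a partition point meet.

For the modular group and its standard polygon, Katok and Ugarcovici~\cite{KU10} proved that the attractor has finite rectangular structure when each partition point has the cycle property or finite orbits. They also found an uncountable null set of partitions for which this condition fails. Carminati, Isola and Tiozzo~\cite{CIT} showed that this set has Hausdorff dimension zero. For surface groups and the $(8g-4)$-gon, finite rectangular structure was proved for partitions with short cycles~\cite{KU17} and for extremal partitions~\cite{Ab}. Abrams, Katok and Ugarcovici~\cite{AKU} constructed a special polygon and a family of partitions with this structure for every group with a cusp. These results rest on explicit descriptions of the orbits of the partition points, and so on polygons of special shape. For many triangle groups even the Bowen--Series construction is unavailable, because no convex polygon has even corners~\cite{SY}.

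Here we treat all groups, polygons and partitions together, and we determine where the exceptions lie. A \emph{bijectivity domain} is a set of positive measure which $F$ maps bijectively onto itself, up to null sets.

\begin{main}
Let $f$ be a convergent boundary map of $\G$.
\begin{enumerate}[label=(\roman*)]
\item The map $F$ has a bijectivity domain $\Omega$, unique up to null sets. For all $w$ outside a set of Hausdorff dimension zero, every point $(u,w)$ enters $\Omega$ in finite time.
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Omega$ has finite rectangular structure;
\item every partition point has the cycle property or finite orbits;
\item outside finitely many $\G$-orbits, two points of $\Sb$ are $\G$-equivalent if and only if their $f$-orbits meet.
\end{enumerate}
\item There is a set $\E_\G\subset\Sb$ of Hausdorff dimension zero, depending only on $\G$, such that (a)--(c) hold whenever no partition point lies in $\E_\G$.
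\item If $\G$ is arithmetic and its matrices have algebraic entries, then $\E_\G$ contains no algebraic number. Hence (a)--(c) hold for every convergent boundary map of $\G$ with algebraic partition points.
\end{enumerate}
\end{main}

Part (iv) applies to individual algorithms, about which a metric statement says nothing. For instance, take the Dirichlet polygon of such a group centered at $0$, assumed not to be an elliptic point. The Bowen--Series rule and the greedy rule for this polygon both have finite rectangular attractors, whether or not the corners are even (Appendix~\ref{sec:examples}).

The exceptional partitions of~\cite{KU10} show that the hypotheses on the partition in (iii) and (iv) cannot be dropped. We also show that for cocompact groups the exceptional $w$ in (i) are really present, unless a partition point is a fixed point (Proposition~\ref{prop:every}). So the requirement in~\cite{KU17} that \emph{every} geodesic be reducible cannot hold on an open set of convergent maps. Whether (iv) extends to non-arithmetic groups with algebraic entries is not decided here.

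The proof has three steps.
\begin{enumerate}
\item For each $w$, the algorithm defines a spanning forest of the planar Cayley graph of $\G$. The attractor is read off from this forest. A partition point that violates (b) has a forest with more than one tree.
\item Walking around the trees is an invertible process, and modulo $\G$ it is an interval exchange. If there are two trees, the walk between them follows the expansion of $w$. That expansion is therefore highly repetitive.
\item For an arithmetic group, the repetitions give units of a quaternion order that almost fix $w$. The Subspace Theorem rules this out for algebraic $w$, unless $w$ is a fixed point.
\end{enumerate}
The walk in step (2) is the classical tour of a spanning tree (see~\cite{Ber}), and the passage from low complexity to dimension zero is in the spirit of Birman and Series~\cite{BiS}. Planarity matters here: for Nakada's $\alpha$-continued fractions the exceptional set has dimension one~\cite{CT}. Step (3) adapts to quaternion algebras the method of Adamczewski and Bugeaud~\cite{AB,Bug}; for the modular group, Theorem~\ref{thm:trans} is essentially Bugeaud's theorem~\cite{Bug}. Such criteria have been applied to particular parameters of $\alpha$-continued fractions in~\cite{KSS}, and to simple geodesics on modular covers in~\cite{Sim}.

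Section~\ref{sec:paths} sets up the forests, and Section~\ref{sec:attractor} describes the attractor. Sections~\ref{sec:singular} and~\ref{sec:arith} contain steps (2) and (3). The Main Theorem is proved in Section~\ref{sec:proof} and applied to closed geodesics in Section~\ref{sec:closed}. Appendix~\ref{sec:examples} checks convergence for the standard families, and as a by-product confirms the conjecture in~\cite[Section~5]{AKU}.

\section{Boundary maps and spanning forests}\label{sec:paths}

\subsection{The Cayley graph}
Conjugating, we assume that $0$ is an interior point of $\Fc$. A \emph{side} is an intersection $\Fc\cap s\Fc$, $s\ne1$, with more than one point, so a side may be paired with itself. The Cayley graph $X$ has vertex set $\G$ and edges $\{g,gs\}$, $s\in G$. We identify $g$ with $g(0)$ and draw each edge across the corresponding side, in a $\G$-invariant way. Then $X$ is embedded in $\D$, and two paths in $X$ can meet only if they share a vertex.

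We use the following standard facts. The group $\G$ is word hyperbolic. If it is cocompact, its Gromov boundary $\partial\G$ is $\Sb$. Otherwise $X$ is quasi-isometric to a tree, and $\partial\G$ is its space of ends, obtained from $\Sb$ by splitting each cusp $c$ into two points $c^-$ and $c^+$. In both cases $g\mapsto g(0)$ extends continuously to $\G\cup\partial\G\to\overline\D$ \cite{Fl}. Opening the cusps into funnels gives a convex cocompact Fuchsian representation $\rho$ of $\G$ whose limit set is $\partial\G$. For cocompact $\G$ we put $\rho=\mathrm{id}$. In $X$ and in $\D$, quasi-geodesics stay within a bounded distance of geodesics (the Morse lemma, \cite[III.H.1.7]{BH}).

A \emph{fixed point} is a point of $\Sb$ with nontrivial stabilizer in $\G$. The stabilizer is then infinite cyclic.

\subsection{Convergent boundary maps}
Let $\Sh$ be the circle in which every cusp and every point $w\in\G\A$ is split into a left copy $w^-$ and a right copy $w^+$. With the order topology it is compact and metrizable. The function $\tau$ extends to a locally constant function on $\Sh$, so $f$ extends to a continuous map of $\Sh$. We identify $w\in\Sb$ with $w^+$, and we write $\pi:\Sh\to\partial\G$ for the natural map. For $w\in\Sh$ define
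\[
 \phi_w:\G\to\G,\qquad \phi_w(g)=g\,\tau(g^{-1}w)^{-1}.
\]
For each $g$ this is a neighbor of $g$ that depends on $w$ in a locally constant way, and
\begin{equation}\label{eq:equiv}
 \phi_{\g w}(\g g)=\g\,\phi_w(g)\qquad(\g\in\G).
\end{equation}
The vertices $g_n(w)=\phi_w^n(1)$ are the \emph{convergents} of $w$. They satisfy $f^n(w)=g_n(w)^{-1}w$.

\begin{defn}\label{def:conv}
The map $f$ is \emph{convergent} if $g_n(w)\to w$ in $\overline\D$ for every $w\in\Sh$. If $\G$ is cocompact, we also require that $|(f^n)'(w)|$ be unbounded for every $w\in\Sh$.
\end{defn}

From now on $f$ is convergent. A \emph{$w$-path} is a sequence of vertices with $p_{n+1}=\phi_w(p_n)$. It is a \emph{ray} if it is indexed by $n\ge0$, and a \emph{line} if it is indexed by $\Z$. By~\eqref{eq:equiv} every $w$-ray tends to $w$, so it has no repeated vertex. Hence the edges $\{g,\phi_w(g)\}$ form a spanning forest of $X$, the \emph{forest of $w$}. Two vertices lie in the same tree exactly when their rays merge.

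\begin{lem}\label{lem:growth}
Let $Y\subset\Sh$ be compact with $f(Y)\subset Y$, and let $\psi:Y\to\R$ be continuous. If the sums $\sum_{i<n}\psi(f^iy)$ are unbounded above for each $y\in Y$, then they are at least $cn-C$, with $c>0$ and $C$ independent of $y$.
\end{lem}
\begin{proof}
By compactness, every orbit can be cut into pieces of uniformly bounded length, each of which contributes at least $1$.
\end{proof}

\begin{prop}\label{prop:qg}
The $w$-paths are quasi-geodesics in $X$ with constants independent of $w$, and every $w$-ray converges to $\pi(w)$.
\end{prop}
\begin{proof}
Suppose first that $\G$ has cusps. A $w$-ray converges to an end of $X$ lying over $w$. This end is $\pi(w)$, except possibly when $w$ is a cusp. Suppose, say, that a $c^+$-ray converges to the end $c^-$. Let $p$ generate $\Stab(c)$, with $p^k\to c^+$. As $X$ is quasi-isometric to a tree, the ray passes within a bounded distance of $p^{-k}$ for all large $k$. So it contains a vertex $q$ and, later, a vertex $p^{-r}q$ with $r>0$. The same holds for the $x$-ray from $q$ when $x$ is in a small neighborhood $U$ of $c^+$, and we may take $pU\subset U$. By~\eqref{eq:equiv} that ray contains $p^{-kr}q$ for all $k\ge0$, so it tends to $c$. For $x\neq c^+$ this contradicts convergence.

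Thus the $w$-ray from $1$ converges to $\pi(w)$, and it passes within a bounded distance of every vertex of a geodesic ray from $1$ to $\pi(w)$. It follows that the numbers $\log|\rho(g_n(w)^{-1})'(\pi w)|$ are unbounded above. In the cocompact case this is part of Definition~\ref{def:conv}. These numbers are the sums of $\psi(w)=\log|\rho(\tau(w))'(\pi w)|$ along the orbit, and they are at most a constant times the word length of $g_n(w)$. By Lemma~\ref{lem:growth} that length grows linearly in $n$, uniformly in $w$. Now apply~\eqref{eq:equiv}.
\end{proof}

In particular, a $w$-line has an \emph{origin} $\xi\in\partial\G\setminus\{\pi(w)\}$. If $\xi$ lies over $u\in\Sb$, we speak of a $w$-line \emph{from $u$}. The Morse lemma, the local constancy of $\phi_w$ and a diagonal argument give the next statement.

\begin{lem}\label{lem:compact}
Let $w_j\to w$ in $\Sh$. Let $P_j$ be $w_j$-lines, or $w_j$-rays, whose origins, or initial vertices, converge to $\xi\in\partial\G$. If $\xi\ne\pi(w)$, or if all $P_j$ contain a common vertex, then a subsequence converges pointwise, after shifting indices, to a $w$-line with origin $\xi$. In particular, there is a $w$-line from every $u\ne w$.\qed
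\end{lem}

\begin{lem}\label{lem:fixed}
Let $w\in\Sh$ be a fixed point, and choose $\g\in\Stab(w)$ with $\g^n\to\pi(w)$. Every $w$-ray contains a vertex $q$ and, later, the vertices $\g^{kr}q$, $k\ge1$, for some $r>0$. A point of $\Sh$ has a finite $f$-orbit if and only if it is a fixed point.
\end{lem}
\begin{proof}
The ray stays within a bounded distance of $\{\g^n\}_{n\ge0}$, so it contains some $q$ followed by $\g^rq$ with $r>0$. Since $\g$ commutes with $\phi_w$, the first claim follows, and $q^{-1}w$ is periodic. Conversely, if $f^m(w)=f^n(w)$ with $m\neq n$, then $g_n(w)g_m(w)^{-1}\ne1$ fixes $w$.
\end{proof}

\subsection{Cycle property}
The \emph{upper} and \emph{lower orbits} of $A\in\A$ are the orbits of $A^+$ and $A^-$. The point $A$ has the \emph{cycle property} if $f^m(A^+)$ and $f^k(A^-)$ lie over the same point of $\Sb$ for some $m,k\ge1$. By Lemma~\ref{lem:fixed}, it has finite orbits exactly when it is a fixed point.

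\begin{defn}
A point $w\in\Sh$ is \emph{singular} if it is not a cusp and its forest has more than one tree. The $\G$-invariant set of singular points is denoted by $\Sigma$.
\end{defn}

\begin{lem}\label{lem:cycle}
Let $A\in\A$ not be a fixed point. Then $\phi_{A^+}$ and $\phi_{A^-}$ differ at only finitely many vertices. The point $A$ has the cycle property if and only if the $A^+$-ray and the $A^-$-ray from $1$ share a vertex other than $1$. If it does not, then $A^+\in\Sigma$.
\end{lem}
\begin{proof}
The two maps can differ at $g$ only if $g^{-1}A\in\A$. Since $\Stab(A)$ is trivial, there are finitely many such $g$, and $g^{-1}A=h^{-1}A$ only when $g=h$. This gives the first two claims. If the cycle property fails, the tails of the two rays are disjoint $A^+$-rays.
\end{proof}

\section{The attractor}\label{sec:attractor}

Let $D_w(g)$ be the set of vertices whose $w$-ray passes through $g$. Let $\Lambda_w(g)$ be the set of $u\in\Sb$ such that some $w$-line from $u$ passes through $g$. By Lemma~\ref{lem:compact}, $\Lambda_w(g)$ is the set of limit points of $D_w(g)$ on $\Sb$. Define
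\[
 \Omega=\{(u,w)\in\Sb\times\Sb\setminus\Delta:\ u\in\Lambda_w(1)\}.
\]
This is a Borel set, because the condition $u\in\Lambda_w(1)$ is closed in $\Sb\times\Sh$.

\subsection{Horizontal sections}

\begin{lem}\label{lem:arc}
If $w$ is not a cusp, then $\Lambda_w(g)$ is empty or is a closed, possibly degenerate, arc in $\Sb\setminus\{w\}$. If $u$ is an interior point of this arc, then all vertices close to $u$ belong to $D_w(g)$, so every $w$-line from $u$ passes through $g$.
\end{lem}
\begin{proof}
We have $w\notin\Lambda_w(g)$, since $\pi(w)$ is the only point of $\partial\G$ over $w$. Let $u_1\ne u_2$ be in $\Lambda_w(g)$. Two lines through $g$ from $u_1$ and $u_2$ contain a simple path $\sigma$ from $u_1$ to $u_2$ with vertices in $D_w(g)$. Let $u$ be between $u_1$ and $u_2$ in $\Sb\setminus\{w\}$. Then $\sigma$ separates $u$ from $w$ in $\overline\D$. The ray from any vertex close to $u$ tends to $w$, so it meets $\sigma$ and then passes through $g$. Since vertices accumulate at $u$, we get $u\in\Lambda_w(g)$.
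\end{proof}

For a tree $T$ in the forest of $w$, put $\Lambda(T)=\bigcup_{g\in T}\Lambda_w(g)$. It is the increasing union of the sets $\Lambda_w(p_n)$ along any ray $(p_n)$ in $T$.

\begin{lem}\label{lem:trees}
Suppose that $w$ is not a cusp. The nonempty sets $\Lambda(T)$ are relatively closed intervals which cover $\Sb\setminus\{w\}$, and two of them have at most one common point. If $w\in\Sigma$, none of them is all of $\Sb\setminus\{w\}$.
\end{lem}
\begin{proof}
They are closed and cover by Lemma~\ref{lem:compact}, and they are intervals by Lemma~\ref{lem:arc}. All vertices near an interior point of $\Lambda(T)$ belong to $T$, so two of the intervals cannot overlap.

Suppose that $\Lambda(T)=\Sb\setminus\{w\}$, and let $h$ be any vertex. Take $u_1,u_2$ close to $w$ and on opposite sides of it. Lines in $T$ from $u_1$ and $u_2$ have both ends close to $\pi(w)$, so they lie in a small neighborhood of $w$. They merge, and hence contain a path from $u_1$ to $u_2$ which separates $h$ from $w$. The ray from $h$ must meet this path. Thus $h\in T$, and $w\notin\Sigma$.
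\end{proof}

\begin{lem}\label{lem:cont}
Let $w_j\to w$ in $\Sh$, none of these points being a cusp. If $\Lambda_w(1)$ is a nondegenerate arc, then $\Lambda_{w_j}(1)\to\Lambda_w(1)$ in the Hausdorff metric.
\end{lem}
\begin{proof}
Limits of points of $\Lambda_{w_j}(1)$ lie in $\Lambda_w(1)$ by Lemma~\ref{lem:compact}. Let $u$ be interior to $\Lambda_w(1)$, and choose $w_j$-lines from $u$. Every limit of these lines passes through $1$ by Lemma~\ref{lem:arc}. Hence $u\in\Lambda_{w_j}(1)$ for large $j$.
\end{proof}

\subsection{Bijectivity and attraction}

\begin{prop}\label{prop:bij}
We have $F(\Omega)=\Omega$, and $F$ is injective on $\Omega$ outside a null set. If $w$ is not a cusp, then $(u,w)$ enters $\Omega$ for every $u\ne w$ if and only if $w\notin\Sigma$.
\end{prop}
\begin{proof}
By~\eqref{eq:equiv}, $g^{-1}(u,w)\in\Omega$ exactly when $g$ lies on a $w$-line from $u$. The map $F$ advances one step along such a line, so $F(\Omega)=\Omega$. Suppose that $(u,w)$ has two preimages in $\Omega$ and that $w$ is not a cusp. Then $u\in\Lambda_w(g)\cap\Lambda_w(h)$ for distinct $g,h\in\phi_w^{-1}(1)$. The sets $D_w(g)$ and $D_w(h)$ are disjoint, so $u$ is an endpoint of $\Lambda_w(g)$. For each $w$ there are finitely many such $u$.

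Finally, $F^n(u,w)\in\Omega$ means that $u\in\Lambda_w(g_n(w))$. So $(u,w)$ enters $\Omega$ exactly when $u\in\Lambda(T)$ for the tree $T$ containing $1$. Apply Lemma~\ref{lem:trees}.
\end{proof}

In~\cite{KU10,KU17} the attractors are bounded by \emph{monotone} step functions. The next lemma shows that this is automatic for maps of the usual kind. It is not needed later.

\begin{lem}
Suppose that consecutive arcs of the partition carry the side-pairing transformations of consecutive sides, in counterclockwise order. Order $\Sb\setminus\{w\}$ counterclockwise, and put $\Lambda^\pm=\Lambda_{w^\pm}(1)\setminus\{w\}$. If both sets are nonempty, then $\inf\Lambda^-\le\inf\Lambda^+$ and $\sup\Lambda^-\le\sup\Lambda^+$.
\end{lem}
\begin{proof}
At each vertex, the edge chosen by $\phi_{w^+}$ is the one chosen by $\phi_{w^-}$ or the next one counterclockwise. So a $w^+$-path cannot pass from the left side of a $w^-$-line to its right side. Suppose that $a<u<\inf\Lambda^-$ with $a\in\Lambda^+$, and let $P$ be a $w^-$-line from $u$. It avoids $1$, and hence avoids $D_{w^-}(1)$. As $\Lambda^-$ lies to the right of $P$, so does the vertex $1$. But a $w^+$-line from $a$ starts on the left of $P$ and reaches $1$, a contradiction. The other inequality is symmetric.
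\end{proof}

\section{Singular points}\label{sec:singular}

We first define the exceptional set, without reference to any boundary map. Let $d$ denote hyperbolic distance, so that $d(g,h)=d(g(0),h(0))$.

\begin{defn}\label{def:E}
The set $\E_\G$ consists of the points $w\in\Sb$ which are not fixed points and which are limits of sequences $(p_n)_{n\ge0}$ of distinct elements of $\G$ with the following properties, for some $C\geq1$. Here $s_n=p_{n-1}^{-1}p_n$.
\begin{enumerate}[label=(E\arabic*)]
\item $|m-n|/C-C\le d(p_m,p_n)\le C|m-n|$ for all $m,n$.
\item For all integers $\ell,k\ge1$ there is a set $W$ of at most $Ck\ell$ words such that, for every $M\ge\ell$, the word $(s_{n+1},\dots,s_{n+\ell})$ belongs to $W$ for all but at most $M/k$ of the indices $0\le n<M$.
\end{enumerate}
\end{defn}

Replacing the base point $0$ by another one only changes $C$.

\begin{prop}\label{prop:dim}
The set $\E_\G$ has Hausdorff dimension zero.
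\end{prop}
\begin{proof}
It is enough to fix $C$ and $p_0$. The letters $s_n$ then range over a finite set, of size $N$ say. By (E1), the word $(s_1,\dots,s_M)$ determines $w$ up to an error $O(e^{-M/C})$.

To count these words, fix $\ell$ and $k$. There are finitely many possible sets $W$. Some residue class modulo $\ell$ contains at most $M/(k\ell)$ of the exceptional indices in (E2). Cut the word into blocks of length $\ell$ along this class. Choosing which blocks are exceptional, then the blocks in $W$, then the others, we find that the number of words is
\[
 O\big((2Ck\ell)^{M/\ell}N^{M/k}\big),
\]
with a constant independent of $M$. For any $\eta>0$ this is $O(e^{\eta M})$, if we take first $k$ and then $\ell$ large. So the dimension is at most $C\eta$.
\end{proof}

\begin{thm}\label{thm:singular}
Every singular point is a hyperbolic fixed point or belongs to $\E_\G$.
\end{thm}

The proof occupies the rest of this section.

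\subsection{Limit points of a singular orbit}

\begin{lem}\label{lem:limit}
Let $w\in\Sigma$ not be a fixed point, and let $P=(p_n)$ be a $w$-ray. Then every limit point $x\in\Sh$ of the sequence $p_n^{-1}w$ is singular and is not a fixed point.
\end{lem}
\begin{proof}
Let $T$ be the tree containing $P$, and let $P'$ be a ray in another tree $T'$. Both rays converge to $\pi(w)$, so they stay a bounded distance apart. Write $x=\lim h_j^{-1}w$, where the $h_j$ go to infinity along $P$. Passing to a subsequence, $h_j^{-1}P$ and $h_j^{-1}P'$ converge to disjoint $x$-lines $Q$ and $Q'$. So the forest of $x$ has at least two trees.

Suppose that $x$ is a fixed point, either hyperbolic or parabolic. By Lemma~\ref{lem:fixed}, there are $\g\in\Stab(x)$ with $\g^n\to\pi(x)$ and vertices $q\in Q$, $q'\in Q'$ such that the $x$-rays from $q$ and $q'$ reach $\g q$ and $\g q'$. The same is true of the $y$-rays for all $y$ in a small neighborhood $U$ of $x$ in $\Sh$, and we may take $\g U\subset U$. By~\eqref{eq:equiv}, for $y\in U$ and $k\ge1$ the $y$-ray from $\g^{-k}q$ reaches $\g^{1-k}q$, and eventually $q$. The same holds for $q'$. Therefore the point $z=\lim\g^{-k}(0)$ satisfies
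\[
 z\in\Lambda_y(q)\cap\Lambda_y(q')\qquad(y\in U).
\]
Take $y=h_j^{-1}w$ with $j$ large. Then $h_jq\in P$ and $h_jq'\in P'$, so $h_jz\in\Lambda(T)\cap\Lambda(T')$. By Lemma~\ref{lem:trees}, $h_jz$ does not depend on $j$. So the $h_j$ lie in one coset $h\Stab(z)$, and $w=\lim h_j$ is fixed by $h\g h^{-1}$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:E1}
If $w\in\Sigma$ is not a fixed point, then every $w$-ray satisfies (E1).
\end{lem}
\begin{proof}
The upper bound is clear. Let $Y$ be the closure of $\{p_n^{-1}w\}$ in $\Sh$. By Lemma~\ref{lem:limit} it contains no cusp. For $y\in Y$ put $h_n=g_n(y)^{-1}$. Then
\[
 |(f^n)'(y)|=\frac{|f^n(y)-h_n(0)|^2}{1-|h_n(0)|^2}.
\]
The $f^n(y)$-ray from $h_n$ passes through $1$. If the numerator tended to zero along a subsequence, Lemma~\ref{lem:compact} would give $x\in Y$ and an $x$-line with both ends over $x$. Then $x$ would be a cusp. Hence $|(f^n)'(y)|\to\infty$, and by Lemma~\ref{lem:growth} the growth is uniformly exponential on $Y$. Since $\log|\g'|\le d(1,\g)$ on $\Sb$, the lower bound follows.
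\end{proof}

\subsection{An interval exchange}
A \emph{dart} $(g,s)\in\G\times G$ is the edge from $g$ to $gs$, oriented away from $g$. Let $(g,s^*)$ be the next dart at $g$ in counterclockwise order; the permutation $s\mapsto s^*$ does not depend on $g$. For $w\in\Sh$, call the dart \emph{forward} if $\phi_w(g)=gs$, \emph{backward} if $\phi_w(gs)=g$, and \emph{idle} otherwise. Define
\[
 \Phi_w(g,s)=\begin{cases}(g,s^*)&\text{if $(g,s)$ is idle},\\ (gs,(s^{-1})^*)&\text{otherwise}.\end{cases}
\]
This is the involution that reverses the darts of the forest, followed by the permutation $*$. Hence $\Phi_w$ is a \emph{bijection}. Its orbits walk around the trees, keeping them on the left. When an orbit enters a finite branch, it tours that branch and comes back along the edge by which it entered.

The \emph{itinerary of length $t$} of a dart records the letter $s$ and the type (forward, backward or idle) of the first $t$ darts in its orbit.

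\begin{lem}\label{lem:iet}
The number of itineraries of length $t$, over all darts and all $w\in\Sh$, is at most $C_0t$, with $C_0$ independent of $t$.
\end{lem}
\begin{proof}
Represent the dart $(g,s)$ for the point $w$ by $(s,g^{-1}w)$. By~\eqref{eq:equiv}, the maps $\Phi_w$ induce one bijection $\Phi$ of $G\times\Sh$. Cut this space into $C_0$ clopen arcs on which the letter and the type are constant. On each arc $\Phi$ acts by a single element of $\G$, so $\Phi$ is an interval exchange with M\"obius branches.

The points whose first $t$ iterates visit a given sequence of arcs form a finite union of closed arcs. The left endpoint of each of these is sent by some $\Phi^i$, $0\le i<t$, to the left endpoint of one of the $C_0$ arcs. Since $\Phi$ is injective, there are at most $C_0t$ such points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:singular}}
Let $w\in\Sigma$ not be a fixed point. Take rays $P=(p_n)$ and $P'$ in different trees, and join them by a shortest path $Q$ in $X$. After the rays are shortened to begin at the ends of $Q$, the set $P\cup Q\cup P'\cup\{w\}$ is a Jordan curve. Let $Z$ be its interior. Exchanging the rays if necessary, we may assume that $Z$ lies to the right of $P$.

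By Lemma~\ref{lem:E1}, the curve with $w$ removed lies in a bounded neighborhood of the geodesic ray from $0$ to $w$. Such a neighborhood is convex, so it contains $Z$. Hence there is an $R$ such that every vertex in $Z$ is within word distance $R$ of $P$.

A \emph{right branch at $p_n$}, $n\ge1$, is a set $D_w(h)$ where $\phi_w(h)=p_n$ and the edge $\{h,p_n\}$ is on the right of $P$. Right branches are disjoint from one another, from $P$ and from $P'$. Only finitely many meet $Q$, and the others lie in $Z$. Discard an initial segment of $P$, so that all the remaining right branches lie in $Z$, and increase $R$ accordingly.

Let $v$ belong to a right branch at $p_n$, and choose $p_m$ within distance $R$ of $v$. If $m>n$, the $w$-path from $v$ to $p_m$ has length greater than $m-n$. So $m-n$ is bounded, by Proposition~\ref{prop:qg}. Therefore \emph{the right branches at $p_1,\dots,p_n$ contain $O(n)$ vertices in all}.

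Follow the $\Phi_w$-orbit of the dart from $p_0$ to $p_1$. On arriving at $p_n$, it tours the right branches at $p_n$ and then reaches the dart from $p_n$ to $p_{n+1}$, at a time we call $t_n$. No dart is visited twice, so $t_0=0$ and $t_n\le C_1n$ for some integer $C_1$. For $M\ge\ell$ this gives
\[
 \sum_{n=0}^{M-1}(t_{n+\ell}-t_n)\le\ell\,t_{M+\ell}\le 2C_1\ell M .
\]
Put $t=2C_1k\ell$. Then $t_{n+\ell}-t_n\le t$ for all but at most $M/k$ indices $n<M$.

For such an index, the itinerary of length $t$ starting at time $t_n$ determines, up to translation by $p_n$, the edges that the walk traverses and their directions in the forest. These edges include the path from $p_n$ to $p_{n+\ell}$. So the itinerary determines the word $(s_{n+1},\dots,s_{n+\ell})$. By Lemma~\ref{lem:iet}, at most $2C_0C_1k\ell$ words arise in this way. This proves (E2), and $w\in\E_\G$.\qed

\section{Arithmetic groups}\label{sec:arith}

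\begin{thm}\label{thm:trans}
If $\G$ is arithmetic and its matrices have algebraic entries, then every point of $\E_\G$ is transcendental.
\end{thm}

The Cayley transform preserves algebraicity, so in this section we use the upper half-plane, with base point $i$. Arithmeticity means the following \cite[Chapter~5]{Kat}. There are a totally real field $K$, a quaternion algebra $B\subset M_2(\R)$ over $K$ which is ramified at every real place except the identity, and an order $\Oc\subset B$, such that $\G$ is commensurable with $\Oc^1/\{\pm1\}$. Here $\Oc^1$ is the group of units of norm one. Let $\G_0$ be the intersection of these two groups. It spans $B$ over $K$, so the elements of $B$ have algebraic entries. At each of the other real places, $\Oc^1$ is bounded.

We use Schmidt's theorem over a number field in the following form; see~\cite[Section~7.2]{BG}.

\begin{subspace}
For each embedding $\sigma:K\to\R$, let $L_{\sigma,1},\dots,L_{\sigma,r}$ be linearly independent linear forms in $r$ variables with real algebraic coefficients, and let $\delta>0$. Then the nonzero vectors $x\in K^r$ with integral coordinates and
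\[
 \prod_\sigma\prod_{j=1}^r|L_{\sigma,j}(\sigma x)|\le\big(\max_\sigma\|\sigma x\|\big)^{-\delta}
\]
lie in finitely many proper subspaces of $K^r$.
\end{subspace}

\begin{lem}\label{lem:eigen}
If $w\in\R P^1$ is an eigenline of a non-scalar $x\in B$, then $w$ is a fixed point.
\end{lem}
\begin{proof}
If $K[x]$ is not a field, then $B$ splits and $K=\Q$. After a conjugation, $\G$ is commensurable with $\mathrm{PSL}_2(\Z)$ and $x$ is a rational matrix with rational eigenvalues. So $w$ is a cusp.

Otherwise $K[x]$ is a quadratic extension of $K$. It has two real places over the identity and a complex place over every other real place. By Dirichlet's theorem its unit rank exceeds that of $K$, so it has a unit of infinite order and relative norm one. A power of this unit lies in $\G_0$ and fixes $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Suppose that $w\in\E_\G$ is algebraic, and let $(p_n)$ be as in Definition~\ref{def:E}. Implied constants below do not depend on $\ell$.

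\medskip\noindent\textbf{Step 1: elements that almost fix $w$.}
Apply (E2) with $k=2$ and with $M$ a sufficiently large fixed multiple of $\ell$. The pigeonhole principle gives $m<n\ll\ell$ which carry the same word of length $\ell$ and satisfy $\G_0p_m=\G_0p_n$. Then $\g_\ell=p_np_m^{-1}\in\G_0$, and
\[
 \g_\ell\,p_{m+j}=p_{n+j}\qquad(0\le j\le\ell).
\]
We claim that $\g_\ell^2\neq1$ in $\G$ for large $\ell$. Suppose otherwise. If $n-m\le\ell$, then $p_{2n-m}=\g_\ell^2p_m=p_m$, which is impossible. If $n-m>\ell$, applying $\g_\ell$ gives $d(p_m,p_{n+\ell})=d(p_n,p_{m+\ell})$. But (E1) and the Morse lemma give
\[
 d(p_m,p_{n+\ell})\ge d(p_m,p_{m+\ell})+d(p_{m+\ell},p_n)-O(1),
\]
and the first term on the right tends to infinity. This proves the claim. So for large $\ell$, a lift of $\g_\ell$ to $\Oc^1$ is non-scalar and has nonzero trace.

\medskip\noindent\textbf{Step 2: four linear forms.}
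Choose a basis $e_1,e_2$ of $\R^2$ with algebraic coordinates such that $e_1$ spans the line $w$. Put $L_{ij}(x)=\det(e_i,xe_j)$. These four forms on $M_2(\R)$ are independent. By Lemma~\ref{lem:eigen}, $L_{11}$ does not vanish at any non-scalar element of $B$.

The points $p_j$ stay within a bounded distance of the geodesic ray to $w$. Hence $|p_j^{-1}e_1|\ll\|p_j\|^{-1}$, while $|p_j^{-1}e_2|\ll\|p_j\|$. The lines $p_m^{-1}w$ and $p_n^{-1}w$ are the endpoints of two quasi-geodesics from the base point which share their first $\ell$ steps. So the angle between these lines is $\ll\varepsilon:=e^{-\ell/C}$. Now $L_{ij}(\g_\ell)=\pm\det(p_n^{-1}e_i,p_m^{-1}e_j)$. With $a=\|p_n\|$ and $b=\|p_m\|$, both at least $1$, we obtain
\begin{equation}\label{eq:forms}
 |L_{11}(\g_\ell)|\ll\frac{\varepsilon}{ab},\qquad |L_{12}(\g_\ell)|\ll\frac ba,\qquad
 |L_{21}(\g_\ell)|\ll\frac ab,\qquad |L_{22}(\g_\ell)|\ll ab .
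\end{equation}
Also $\|\g_\ell\|\le ab\le e^{O(\ell)}$, so $\varepsilon\le\|\g_\ell\|^{-\delta}$ for some fixed $\delta>0$. Since $0\ne L_{11}(\g_\ell)\to0$, infinitely many of the $\g_\ell$ are distinct.

\medskip\noindent\textbf{Step 3: the Subspace Theorem.}
Let $V\subset B$ be a $K$-subspace of least dimension $r$ that contains infinitely many distinct $\g_\ell$. We claim that $r$ of the forms $L_{ij}$ are independent on the real span of $V$ and have product $\ll\varepsilon$ at these $\g_\ell$.

If $r=4$, take all four forms. If $r\le2$, take $L_{11}$, which is nonzero on $V$, and for $r=2$ add any $L_{ij}$ independent of it. In both cases~\eqref{eq:forms} gives the bound.

If $r=3$, take $L_{11},L_{12},L_{21}$, whose product is again $\ll\varepsilon$. Write $V=\{x:\tr(\beta x)=0\}$ with $0\ne\beta\in B$. The common kernel of the three forms is spanned by the matrix $N$ with $Ne_1=0$ and $Ne_2=e_1$. So they are dependent on $V$ only if $\tr(\beta N)=0$, that is, only if $L_{11}(\beta)=0$. Then $\beta$ would be scalar and $\tr\g_\ell=0$, contrary to Step~1. The claim is proved.

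Choose a $K$-basis of $V$ in which $\Oc\cap V$ has integral coordinates. Use the forms just found at the identity embedding, and the coordinate forms at the other embeddings, where the $\g_\ell$ are bounded. The full product is $\ll\|\g_\ell\|^{-\delta}$. By the Subspace Theorem, applied with $\delta/2$, a proper subspace of $V$ contains infinitely many of the $\g_\ell$. This contradicts the choice of $V$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\noindent\textbf{Part (i).}
By Theorem~\ref{thm:singular} and Proposition~\ref{prop:dim}, the singular points and the cusps form a set of dimension zero. By Proposition~\ref{prop:bij}, $(u,w)$ enters $\Omega$ whenever $w$ is outside this set. In particular $\Omega$ has positive measure, and it is a bijectivity domain.

Let $\Omega'$ be another bijectivity domain. Almost all of its points enter $\Omega$, so $Y=\Omega\cap\Omega'$ has positive measure and is forward invariant modulo null sets. For almost every $(u,w)\in\Omega$, the point $u$ is not an endpoint of any $\Lambda_w(g)$. By Lemma~\ref{lem:arc} there is then only one $w$-line from $u$, and it contains $1$. The geodesic flow is ergodic, so for almost every $(u,w)$ there are $h_j\in\G$ with $h_j\to u$ and $h_j^{-1}(u,w)\in Y$. The $h_j$ lie on this line, and for large $j$ they precede $1$. Hence $(u,w)\in F^n(Y)$ for some $n\geq0$, and $\Omega\subset\Omega'$ modulo null sets.

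Every point of $\Omega$ has a preimage in $\Omega$. Injectivity on $\Omega'$ therefore shows that almost no point of $\Omega'\setminus\Omega$ is mapped into $\Omega$. So $\Omega'\setminus\Omega$ is forward invariant modulo null sets, and hence is null.

\medskip\noindent\textbf{Part (ii): (b) implies (a).}
For $A\in\A$ let $P_A^\pm$ be the $A^\pm$-ray from $1$. Put
\[
 \mathcal L=\bigcup_{A\in\A}\{g^{-1}A:\ g\text{ lies on exactly one of }P_A^+,\,P_A^-\}\subset\Sb .
\]
This set is finite. Indeed, if $A$ is a fixed point, its orbits are finite. Otherwise the two rays can separate only at one of the finitely many vertices $g$ with $g^{-1}A\in\A$. Such a partition point is not a fixed point, so it has the cycle property, and by Lemma~\ref{lem:cycle} the rays meet again. Thus they eventually coincide.

Fix a vertex $h$. By Proposition~\ref{prop:qg}, whether $h\in D_w(1)$ depends on a bounded number of steps of the $w$-ray from $h$. So this condition defines a clopen subset of $\Sh$, that is, a finite union of arcs. Let $w\in\Sb$ be an endpoint of one of these arcs. Say the $w^+$-ray from $h$ contains $1$ and the $w^-$-ray does not. Let $g$ be the last vertex before $1$ on the first ray that also lies on the second. Then $\phi_{w^+}(g)\ne\phi_{w^-}(g)$, so $A=g^{-1}w\in\A$. Moreover $g^{-1}$ lies on $P_A^+$ but not on $P_A^-$. Hence $w=gA\in\mathcal L$.

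Thus $D_w(1)$, and with it $\Lambda_w(1)$, is constant on each arc $[w_1,w_2)$ between consecutive points of $\mathcal L$. By Lemma~\ref{lem:arc}, the part of $\Omega$ over such an arc is empty or is a single rectangle, possibly degenerate.

\medskip\noindent\textbf{Part (ii): (a) implies (c).}
By (a), there is a finite set $U\subset\Sb$ such that, for almost every $w$, the endpoints of $\Lambda_w(1)$ lie in $U$ whenever this arc is nondegenerate. By Lemma~\ref{lem:cont} the same holds for every $w\in\Sh$ that is not a cusp.

Let $w\in\Sigma$. There are countably many trees, so by Lemma~\ref{lem:trees} some $\Lambda(T)$ is nondegenerate and has an endpoint $u\ne w$. Let $(p_n)$ be a ray in $T$. For large $n$, the point $u$ is an endpoint of the nondegenerate arc $\Lambda_w(p_n)$, so $p_n^{-1}u\in U$. Infinitely many $p_n$ therefore lie in a single coset $\Stab(u)g$. Since $p_n\to w\ne u$, the point $u\in\G U$ is a hyperbolic fixed point, and $w$ is the other fixed point of its stabilizer. We have shown that
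\begin{equation}\label{eq:finite}
 \text{$\Sigma$ consists of finitely many $\G$-orbits of hyperbolic fixed points.}
\end{equation}
The cusps also form finitely many orbits. For any other $w$ and any $g\in\G$, the $w$-rays from $1$ and from $g$ merge, so the $f$-orbits of $w$ and $g^{-1}w$ meet. The converse implication in (c) is trivial.

\medskip\noindent\textbf{Part (ii): (c) implies (b).}
Suppose that $A\in\A$ has neither finite orbits nor the cycle property. Then $A$ is not a fixed point, and $A^+\in\Sigma$ by Lemma~\ref{lem:cycle}. By Lemma~\ref{lem:limit}, the $\omega$-limit set of $A^+$ consists of singular points that are not fixed points. It is compact and invariant and contains no periodic orbit. A minimal subset of it is therefore perfect, and so uncountable.

For each point $w$ of this set, choose $g$ outside the tree containing $1$. Since $\Stab(w)$ is trivial and the rays from $1$ and $g$ are disjoint, the $f$-orbits of $w$ and $g^{-1}w$ never meet. So (c) fails on uncountably many $\G$-orbits.

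\medskip\noindent\textbf{Parts (iii) and (iv).}
A partition point that violates (b) is singular and is not a fixed point, as we have just seen. By Theorem~\ref{thm:singular} it lies in $\E_\G$. Proposition~\ref{prop:dim} now gives (iii), and Theorem~\ref{thm:trans} gives (iv).\qed

\section{Application to closed geodesics}\label{sec:closed}

Call a geodesic $(u,w)$ \emph{reduced} if it belongs to $\Omega$. Gauss showed that the reduced forms in a class of indefinite binary quadratic forms make up one cycle. The same holds for our algorithms, with finitely many exceptions.

\begin{cor}
Suppose that conditions (a)--(c) hold. For all but finitely many conjugacy classes of primitive hyperbolic elements $\g\in\G$, the reduced oriented axes of elements of the class form exactly one periodic orbit of $F$. The product of the generators along this orbit is conjugate to $\g^{-1}$.
\end{cor}
\begin{proof}
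Let $u$ and $w$ be the repelling and attracting fixed points of $\g$. By~\eqref{eq:finite} we may assume that $w\notin\Sigma$. A $w$-line from $u$ stays within a bounded distance of $\langle\g\rangle$. It therefore projects to a bi-infinite orbit in a finite subset of $\langle\g\rangle\backslash\G$, and such an orbit is periodic. So the line is invariant under a power of $\g$.

Two such lines merge, because there is only one tree, and by periodicity they coincide. Hence there is a unique $w$-line $(p_n)$ from $u$, and $\g p_n=p_{n+k}$ for some $k>0$. The reduced axes in the class are the geodesics $p_n^{-1}(u,w)$. The product along their orbit is $p_k^{-1}p_0=p_0^{-1}\g^{-1}p_0$.
\end{proof}

For cocompact groups, singular points cannot be avoided by a generic choice of partition.

\begin{prop}\label{prop:every}
Let $\G$ be cocompact, and suppose that no partition point is a fixed point. Then there is a $y\in\Sb$ such that $(u,y)$ never enters $\Omega$ for all $u$ in some open arc. If (a)--(c) hold, these geodesics do not even enter the closure of $\Omega$.
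\end{prop}
\begin{proof}
Choose $w$ with $\Lambda_w(1)\ne\varnothing$. Let $v$ be an endpoint of this arc, and let $P=(p_n)$ be a $w$-line from $v$ with $p_0=1$. Lines from points that approach $v$ from outside the arc avoid $1$. A limit of them is a line $P'$ from $v$ that avoids $1$, and hence avoids $p_n$ for all $n\le0$. The lines $P$ and $P'$ have the same ends, so they are a bounded distance apart. Translating by $p_n^{-1}$ and letting $n\to-\infty$ along a subsequence, we get two disjoint $x$-lines for some $x\in\Sh$.

Let $y\in\Sb$ be the point under $x$. If $x\ne y^+$, then $y\in\G\A$ is not a fixed point, and $\phi_{y^+}$ differs from $\phi_{y^-}$ at only finitely many vertices. So $y^+\in\Sigma$ in every case. The first claim follows from Lemma~\ref{lem:trees} and the proof of Proposition~\ref{prop:bij}.

If (a)--(c) hold, then $y$ is a fixed point by~\eqref{eq:finite}, so $y\notin\G\A$. By Lemma~\ref{lem:compact}, $\Omega$ and its closure have the same sections over $\G y$.
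\end{proof}

\appendix
\section{Examples of convergent boundary maps}\label{sec:examples}

\begin{prop}\label{prop:exp}
If $0$ is an interior point of $\Fc$ and $|f'|\ge1$ everywhere, then $f$ is convergent.
\end{prop}
\begin{proof}
No element of $G$ fixes $0$, so $|f'|=1$ only on a finite subset of $\Sh$. Hence no iterate of $f$ is the identity on an arc, and the convergents $g_n(w)$ are distinct. The inequality $|(f^n)'(w)|\ge1$ says that $g_n(w)$ lies in the closed horodisk at $w$ whose boundary passes through $0$. So $g_n(w)\to w$.

If $|(f^n)'(w)|$ is bounded, then $|f'|=1$ on the $\omega$-limit set of $w$. This set is then finite and contains a periodic orbit. The product of the generators along that orbit is nontrivial and has a fixed point with derivative $1$, so it is parabolic. For cocompact $\G$ this is impossible.
\end{proof}

The sides of a Dirichlet polygon centered at $0$ lie on isometric circles, and the closed arcs $I_s=\{w:|s'(w)|\ge1\}$, $s\in G$, cover $\Sb$. Proposition~\ref{prop:exp} applies to every $\tau$ with $w\in I_{\tau(w)}$. The \emph{Bowen--Series rule} uses $s$ from the initial point of $I_s$ up to the initial point of the next arc. The \emph{greedy rule} uses the generator with the largest derivative. When $\G$ has algebraic entries, the partition points of both rules are algebraic.

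The $(a,b)$-maps of the modular group are convergent; this follows from~\cite[Theorem~2.1]{KU10}.

Finally, consider a quasi-ideal polygon of~\cite{AKU}. Its ideal vertices are partition points, and each elliptic vertex $V_k$ has a partition point $A_k$ anywhere in the arc $(V_{k-1},V_{k+1})$. The sides of the tessellation form \emph{walls}: complete geodesics, and stars of $m$ rays around an elliptic point of order $m$. Each wall cuts $\D$ into sectors, and a $w$-path crosses a wall only from a sector whose boundary arc does not contain $w$.

On $[V_{k-1},A_k)$ and $[A_k,V_{k+1})$, the map $f$ is a rotation about $V_k$ which moves points away from $A_k$. So a path that begins to cross a star goes around it in one direction until it reaches the sector of $w$. Every ray thus enters a nested sequence of sectors cut off by distinct walls, and these sectors shrink to $w$. Hence $f$ is convergent.

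Here $X$ is a tree of edges and finite cycles, so two rays with the same end meet, and $\Sigma$ is empty. Therefore (a)--(c) hold for all these partitions, and every $(u,w)$ with $w$ not a cusp enters $\Omega$. By the uniqueness in part (i), the explicit bijectivity domain of~\cite[Theorem~5.2]{AKU} agrees with $\Omega$ up to a null set. So it is the attractor for all $A_k\in(V_{k-1},V_{k+1})$, as conjectured there.

\end{document}
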